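\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite,hyperref}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\rh}{\hat{\bf r}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bE}{{\bf E}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{center}
{\Large\bf Terrestrial limits on the Carroll-Field-Jackiw background\\[4pt] from nuclear spin precession}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Carroll-Field-Jackiw term breaks Lorentz and CPT symmetry through a constant 4-vector $k_{\rm AF}$ and makes a static charge a source of magnetic field. We obtain this field for an arbitrary spherical charge distribution and show that the charge of a spin-1/2 nucleus acts on its own magnetic moment as an extra field $-\frac43\Phi\,\bk_{\rm AF}$. The potential $\Phi$ is an overlap of the charge and magnetic form factors. We estimate it at 14~MV in $^{129}$Xe, 13~MV in $^{199}$Hg and 1.3~MV in $^3$He, so the effect survives in comagnetometers that compare different elements. With conservative nuclear input and no other source of Lorentz violation, published data give $|(k_{\rm AF})_X|,|(k_{\rm AF})_Y|\lesssim4\times10^{-31}$~GeV and $|(k_{\rm AF})_Z|\lesssim3\times10^{-29}$~GeV in the Sun-centered frame, at the two-sigma level. These limits are respectively six and four orders of magnitude stronger than the recent geomagnetic ones. To our knowledge they are the strongest from any local test.
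\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec_intro}

No experiment has yet found a departure from Lorentz invariance, but theories of physics at the Planck scale allow for one~\cite{KS}. The possible low-energy signals of Lorentz-symmetry violation (LSV) are described by the Standard Model Extension~\cite{CK}, and the limits on its coefficients are compiled in Ref.~\cite{tables}. Its only dimension-3 photon operator is the Carroll-Field-Jackiw (CFJ) term~\cite{CFJ}
\begin{equation}\label{eq_CFJ}
\mathcal L_{\rm CFJ}=\frac12\epsilon_{\mu\nu\alpha\beta}(k_{\rm AF})^\mu A^\nu F^{\alpha\beta}\,.
\end{equation}
A time-like $k_{\rm AF}$ is in conflict with unitarity or causality~\cite{AK}, so the spatial components are the main target of searches.

The CFJ term rotates the polarization of light in proportion to the distance travelled. The cosmic microwave background accordingly gives limits below $10^{-44}$~GeV~\cite{CMB}, provided that the background is uniform over cosmological distances and times. Local tests do not need this assumption, but have been far less sensitive. Hydrogen spectroscopy and optical cavities give about $10^{-19}$~GeV and $10^{-22}$~GeV~\cite{GM}, Schumann resonances $10^{-20}$~GeV~\cite{Mewes}, and spacecraft tests of the Amp\`ere-Maxwell law $10^{-26}$~GeV~\cite{MMS}. A dedicated experiment with an LC circuit has also been proposed~\cite{LC}. Recently, de Carvalho, Fillion, Malta and Zarro~\cite{geo} calculated the CFJ field of a magnetic dipole and compared it with geomagnetic data. They found
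\begin{equation}\label{eq_geo}
|(k_{\rm AF})_Z|\lesssim4\times10^{-25}\GeV\quad{\rm for}\quad|(k_{\rm AF})_X|,|(k_{\rm AF})_Y|\lesssim10^{-24}\GeV\,.
\end{equation}

Their signal is quadratic in the background: the dipole first induces an electrostatic potential, which in turn induces a magnetic field. A dipole that already sits in a large potential gives a linear signal instead. The magnetic moment of a heavy nucleus is such a dipole, since the potential inside the nucleus exceeds 10~MV.

The ingredients of this effect have appeared before. The magnetic field of a point charge in CFJ electrodynamics is known~\cite{Casana,Borges}, and Gomes and Malta used it for the electron in hydrogen~\cite{GM}. For the CPT-even photon coefficients, the use of nuclear Coulomb fields was suggested by Bailey and Kosteleck\'y~\cite{BK} and led to strong limits in the work of Flambaum and Romalis~\cite{FR}. The closest precedent is due to Flambaum, Lambert and Pospelov~\cite{FLP}. In a study of scalar-tensor gravity, they pointed out that a pseudoscalar coupled to $\bE\cdot\bB$ acts on nuclear spins with a strength growing as $Z/R$, where $R$ is the nuclear radius. They estimated this strength for an $s$-wave neutron spread over a uniform sphere. Equation~\eqref{eq_CFJ} is equivalent to a pseudoscalar with a constant gradient, so the mechanism we use is theirs.

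As far as we know, it has not been used to constrain $k_{\rm AF}$. Doing so requires more than their estimate, because the measured moment of $^{129}$Xe is far from that of a neutron, the odd neutron of $^{199}$Hg is not in an $s$ wave, and comagnetometers are blind to any coupling that is a universal multiple of the magnetic moment. Here we derive the coupling for an arbitrary current distribution, bound it from below in a class of nuclear models, and extract limits on all three spatial components from existing measurements.

Section~\ref{sec_CFJ} recalls the CFJ electrodynamics and Sec.~\ref{sec_field} gives the field of a spherical charge. The nuclear input is discussed in Sec.~\ref{sec_nuc}. Limits and projections follow in Secs.~\ref{sec_limits} and~\ref{sec_sensis}, and we conclude in Sec.~\ref{sec_conc}. We keep the conventions of Ref.~\cite{geo}: $\eta^{\mu\nu}={\rm diag}(1,-1,-1,-1)$, $\epsilon^{0123}=+1$ and $c=\hbar=\epsilon_0=1$. Useful conversions are $e/4\pi=1.440$~MV\,fm, $e\times1\,{\rm T}=5.916\times10^{-17}\GeV^2$ and $1\,{\rm aT}=10^{-18}$~T.

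%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The CFJ electrodynamics}\label{sec_CFJ}

Writing $k_{\rm AF}=(k_0,\bk)$, the CFJ term reads $k_0\bA\cdot\bB-A_0\,\bk\cdot\bB+\bk\cdot(\bA\times\bE)$. It changes the inhomogeneous Maxwell equations into
\begin{align}
\nabla\cdot\bE&=\rho+2\bk\cdot\bB\,,\\
\nabla\times\bB-\partial_t\bE&=\bJ+2k_0\bB-2\bk\times\bE\,,\label{eq_ampere}
\end{align}
and leaves the homogeneous ones intact.

We need level shifts only to first order in $k$, where the perturbation of the Hamiltonian is $-\int\mathcal L_{\rm CFJ}\,d^3x$ evaluated with the Maxwellian fields. In the Coulomb gauge $A_0$ is the Coulomb potential $\phi$ of $\rho$, and $\bE=-\nabla\phi+\bE_T$ with $\bE_T=-\partial_t\bA$. An integration by parts gives $\int\bk\cdot(\bA\times\nabla\phi)\,d^3x=\int\phi\,\bk\cdot\bB\,d^3x$. Therefore
\begin{equation}\label{eq_dH}
\delta H=\int d^3x\,\big[\,2\phi\,\bk\cdot\bB+\bk\cdot(\bE_T\times\bA)-k_0\,\bA\cdot\bB\,\big]\,.
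\end{equation}
The last term is odd under parity and does not shift a level of definite parity. The second vanishes for static sources. The first is the one enhanced in a nucleus.

The components of $\bk$ are constant in the Sun-centered frame (SCF), where we call them $k_X$, $k_Y$ and $k_Z$. In the laboratory, $k_Z$ produces a constant signal and $k_X$, $k_Y$ a sidereal modulation, cf. App.~\ref{app_SCF}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Field configuration of a spherical charge distribution}\label{sec_field}

For a static charge distribution, Eq.~\eqref{eq_ampere} becomes, to first order in $k$,
\begin{equation}\label{eq_curl}
\nabla\times\bB_{\rm CFJ}=-2\nabla\times(\phi\,\bk)\,,\qquad\nabla\cdot\bB_{\rm CFJ}=0\,.
\end{equation}
Let $\phi=\phi(r)$ be spherically symmetric and vanish at infinity. Its average over the ball of radius $r$ is
\begin{equation}
\bar\phi(r)=\frac3{r^3}\int_0^r\phi(r')\,r'^2dr'\,,\qquad{\rm so\ that}\qquad r\bar\phi'=3(\phi-\bar\phi)\,.
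\end{equation}
The solution of Eq.~\eqref{eq_curl} is then $\bB_{\rm CFJ}=\nabla\times\bA_{\rm CFJ}$ with
\begin{equation}\label{eq_AB}
\bA_{\rm CFJ}=-\frac23\,\bar\phi\;\bk\times\br\,,\qquad
\bB_{\rm CFJ}=-2\Big(\phi-\frac{\bar\phi}3\Big)\bk+2(\phi-\bar\phi)(\bk\cdot\rh)\,\rh\,.
\end{equation}
The second expression follows from $\nabla\times(f\,\bk\times\br)=(2f+rf')\bk-rf'(\bk\cdot\rh)\rh$. It satisfies $\bB_{\rm CFJ}+2\phi\bk=\frac23\nabla(\bar\phi\,\bk\cdot\br)$, which proves Eq.~\eqref{eq_curl}. No other solution decays at infinity, since the difference of two solutions is harmonic.

Now add a localized steady current $\bJ$ with magnetic field $\bB$. Using Eq.~\eqref{eq_curl} and integrating by parts, the first term of Eq.~\eqref{eq_dH} becomes
\[
U=2\int\bA\cdot\nabla\times(\phi\bk)\,d^3x=-\int\bB\cdot\bB_{\rm CFJ}\,d^3x=-\int\bJ\cdot\bA_{\rm CFJ}\,d^3x\,.
\]
Inserting Eq.~\eqref{eq_AB}, we find
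\begin{equation}\label{eq_U}
U=\frac43\,\bk\cdot\int\bar\phi(r)\,{\bf m}(\br)\,d^3x\,,\qquad{\bf m}=\frac12\,\br\times\bJ\,.
\end{equation}
The integral of ${\bf m}$ is the magnetic moment ${\bm\mu}$. Thus the background couples to the whole moment, whether it comes from spin, orbital motion or exchange currents, with the weight $\bar\phi$. This weight varies slowly: in a uniformly charged sphere it drops by only 20\% from the center to the surface.

Three known results serve as checks. For a point charge $Q$ we have $\bar\phi=3\phi/2$, and a point dipole at $\br$ has the energy
\begin{equation}\label{eq_point}
U=\frac Q{4\pi r}\big[\bk\cdot{\bm\mu}+(\bk\cdot\rh)({\bm\mu}\cdot\rh)\big]\,.
\end{equation}
This is $Q$ times the first-order scalar potential of a dipole given in Ref.~\cite{geo}. For an orbiting electron, Eq.~\eqref{eq_U} gives $-\alpha\,\bk\cdot{\bf L}/m_er$, which agrees in magnitude with Ref.~\cite{GM}. For a uniformly charged and magnetized sphere it gives $U=\frac43\cdot\frac65\,(Q/4\pi R)\,\bk\cdot{\bm\mu}$, with the radial factor $6/5$ of Ref.~\cite{FLP}.

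%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nuclear Coulomb potential}\label{sec_nuc}

The ground state of a spin-1/2 nucleus has an exactly spherical charge density, and its only vector is the spin. Equation~\eqref{eq_U} therefore has the form of a Zeeman energy. For nucleus $a$,
\begin{equation}\label{eq_Ba}
U=-{\bm\mu}_a\cdot\bB_a\,,\qquad\bB_a=-\frac43\,\Phi_a\,\bk\,,
\end{equation}
where ${\bm\mu}_a$ is the measured moment. With the spin along $z$,
\begin{equation}\label{eq_Phi}
\Phi=\frac1\mu\int\bar\phi\,m_z\,d^3x=\frac{Ze}{2\pi^2}\int_0^\infty F_C(q)F_M(q)\,dq\,.
\end{equation}
Here $F_C$ and $F_M$ are the elastic charge and magnetic form factors, normalized to one at $q=0$. The second expression is derived in App.~\ref{app_shift}, where we show that Eq.~\eqref{eq_Phi} is the ground-state contribution to the quantum level shift. Excited nuclear states add to it only if charges and currents are correlated. In SI units,
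\begin{equation}\label{eq_num}
|\bB_a|=2.254\,{\rm aT}\left(\frac{\Phi_a}{1\,{\rm MV}}\right)\left(\frac{|\bk|}{10^{-31}\GeV}\right).
\end{equation}

\subsection{Xenon and mercury}

We model the charge by a uniform sphere with $R^2=5r_c^2/3$, where $r_c$ is the measured charge radius~\cite{radii}. Let $\phi_R=Ze/4\pi R$ and $s=r^2/R^2$. In the single-particle model the moment is carried by a $3s_{1/2}$ neutron in $^{129}$Xe and a $3p_{1/2}$ neutron in $^{199}$Hg. Appendix~\ref{app_sp} shows that $\Phi_{\rm sp}=\phi_R\langle w(s)\rangle$, averaged over the neutron density, with
\begin{equation}\label{eq_w}
w_{s_{1/2}}=\begin{cases}\frac32-\frac12s\,,&s\le1\,,\\ s^{-1/2}\,,&s\ge1\,,\end{cases}
\qquad
w_{p_{1/2}}=\begin{cases}\frac32-\frac9{10}s\,,&s\le1\,,\\ \frac35s^{-3/2}\,,&s\ge1\,.\end{cases}
\end{equation}
Both weights are convex in $s$, because the outer branches are convex and the slopes match at $s=1$. Jensen's inequality then gives, for any radial wave function,
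\begin{equation}\label{eq_nom}
\Phi_{\rm sp}\ge\phi_R\,w\big(\langle r^2\rangle/R^2\big)\equiv\Phi_{\rm nom}\,.
\end{equation}
We call the right-hand side the nominal value. For the radius of the orbit we use the oscillator result $\langle r^2\rangle=(N+3/2)b^2$, with $N=4$ for xenon and $N=5$ for mercury. The length $b$ is fixed by $b^2=41.5\,{\rm MeV\,fm^2}/\omega$ and $\omega=(45A^{-1/3}-25A^{-2/3})$~MeV~\cite{BM}. The numbers are collected in Table~\ref{tab_nuc}.

The measured moments~\cite{Stone} are smaller than the single-particle ones, by a factor $\xi=\mu_{\rm sp}/\mu>1$. The nominal value applies if the missing part $\mu-\mu_{\rm sp}$ is distributed like the valence contribution. Suppose instead that it has an arbitrary shape, and assume only that its density $m_z$ does not change sign. Since $0<\bar\phi\le\phi(0)=3\phi_R/2$, its average weight cannot exceed $3\phi_R/2$. Equation~\eqref{eq_Phi} then gives
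\begin{equation}\label{eq_min}
\Phi\ge\xi\,\Phi_{\rm nom}-(\xi-1)\,\frac32\,\phi_R\equiv\Phi_{\rm min}\,.
\end{equation}
Saturating this inequality requires the entire compensating moment to sit at the center of the nucleus. If in xenon it were an orbital moment with the valence radius, for example, we would have $\Phi\approx11$~MV rather than 7.2~MV.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
 &$Z$&$\mu/\mu_N$&$\mu_{\rm sp}/\mu_N$&$r_c$ [fm]&$\langle r^2\rangle$ [fm$^2$]&$\phi_R$&$\Phi_{\rm nom}$&$\Phi_{\rm min}$&$\Phi_{\rm cons}$\\ \hline\hline
$^{129}$Xe&54&$-0.778$&$-1.913$&4.78&28.8&12.6&14.1&7.2&6.2\\ \hline
$^{199}$Hg&80&$+0.506$&$+0.638$&5.45&38.6&16.4&13.1&10.0&9.0\\ \hline
\end{tabular}
\caption{Nuclear input and the resulting potentials, the latter in MV.}\label{tab_nuc}
\end{table}

The remaining corrections are estimated, not bounded. Short-range correlations between charge and current involve about one proton at a distance of 1.5~fm, which amounts to 1~MV. We subtract this from $\Phi_{\rm min}$ to define the conservative value $\Phi_{\rm cons}$. The diffuse surface and the size of the neutron matter at the level of a few percent. Collective quadrupole correlations are suppressed by the nuclear deformation, of order 0.1--0.2. We have not calculated them, and we expect them to be covered by the margin between $\Phi_{\rm nom}$ and $\Phi_{\rm cons}$.

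For mercury there is an empirical check. The hyperfine splitting of the muonic atom is another radially weighted average of ${\bf m}$. Its measured reduction relative to a point dipole is $69(26)\%$~\cite{Persson}, against 85\% in the single-particle model~\cite{Vandeleur}. There is thus no sign that the magnetization extends farther out than we assume.

\subsection{Helium and the alkali atoms}

In the dominant, spatially symmetric $S$ state of $^3$He, the protons form a spin singlet and the neutron carries the moment. Averaging Eq.~\eqref{eq_point} over directions gives $\Phi_{\rm He}=2e\langle1/4\pi r_{np}\rangle$. All nucleon pairs have the same distribution in this state, so $e\Phi_{\rm He}$ is twice the Coulomb energy of $^3$He, which is about 0.65~MeV~\cite{Friar}. We take
\begin{equation}
\Phi_{\rm He}=(1.3\pm0.4)\,{\rm MV}\,,
\end{equation}
where the assigned 30\% allows for the smaller components of the wave function and for exchange currents. Conservative limits use the less favorable end of this range.

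The atomic electrons change the potential at the nucleus by less than 0.02~MV. In potassium and cesium the precessing moment is that of the valence electron, which sees tens of volts, with a nuclear admixture of at most about $10^{-3}$. We may therefore set $\Phi_{\rm K}=\Phi_{\rm Cs}=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits on the CFJ background}\label{sec_limits}

A comagnetometer measures the difference between the fields felt by two species along a laboratory axis. By Eq.~\eqref{eq_Ba}, this difference is
\begin{equation}\label{eq_dB}
\Delta\bB=\bB_a-\bB_b=-\frac43\,(\Phi_a-\Phi_b)\,\bk\,.
\end{equation}
The field $\bB_a$ is generated within and immediately around each nucleus, so magnetic shields do not screen it. Fields generated outside the atoms are common to both species and cancel. Two isotopes of one element have similar $\Phi$, so the very precise $^{129}$Xe--$^{131}$Xe comparison~\cite{Zhang} loses the leading signal. We need pairs with very different $Z$.

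The free electron, proton and neutron have their own couplings $-\tilde{\bf b}^w\cdot{\bm\sigma}$, with $w=e,p,n$~\cite{KL}. We define the $\tilde{\bf b}^w$ as the physical coefficients, including the self-energy induced by $k$. As is customary~\cite{tables}, we first set them to zero; this is relaxed in Sec.~\ref{sec_matter}. A two-sigma limit means the modulus of the central value plus two standard deviations.

\subsection{Equatorial components}\label{sec_XY}

Allmendinger {\it et al.}~\cite{HeXe} recorded the precession phase of $^3$He minus $\gamma_{\rm He}/\gamma_{\rm Xe}$ times that of $^{129}$Xe, where $\gamma_a$ are the gyromagnetic ratios. After accounting for the orientation of the guiding field, they found the sidereal amplitudes
\begin{equation}
e_x=(30\pm34\pm4)\,\mu{\rm rad}\,,\qquad e_y=(21\pm45\pm3)\,\mu{\rm rad}\,.
\end{equation}
This phase advances at the rate $|\gamma_{\rm He}|$ times the component of $\Delta\bB$ along the guiding field. Hence $|\Delta B_{X,Y}|=\omega_\oplus|e_{x,y}|/|\gamma_{\rm He}|$, where $\omega_\oplus$ is the sidereal frequency and $\omega_\oplus/|\gamma_{\rm He}|=3.578\times10^{-13}$~T. The difference $\Phi_{\rm Xe}-\Phi_{\rm He}$ is 12.8~MV with nominal input and 4.5~MV with conservative input. Equations~\eqref{eq_num} and~\eqref{eq_dB} then give the first two rows of Table~\ref{tab_lim}, and in particular
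\begin{equation}\label{eq_XY}
|k_X|,|k_Y|\lesssim4\times10^{-31}\GeV\,.
\end{equation}

The treatment of frequency drifts in that experiment has been debated~\cite{comment}, so an independent test is useful. With a rotating K--$^3$He comagnetometer, Brown {\it et al.}~\cite{KHe} measured $\Delta B_X=(1\pm19\pm10)$~aT and $\Delta B_Y=(32\pm19\pm10)$~aT. This yields $|k_X|,|k_Y|\lesssim4\times10^{-30}$~GeV. It is still five orders of magnitude below Eq.~\eqref{eq_geo}, and it involves no heavy nucleus.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
System&Axis&$|\Delta B|$ [aT]&Limit [aT]&Nominal [GeV]&Conservative [GeV]\\ \hline\hline
He--Xe&$X$&$10.7\pm12.3$&35&$1.2\times10^{-31}$&$3.5\times10^{-31}$\\ \hline
He--Xe&$Y$&$7.5\pm16.1$&40&$1.4\times10^{-31}$&$3.9\times10^{-31}$\\ \hline
K--He&$X$&$1\pm21.5$&44&$1.5\times10^{-30}$&$2.2\times10^{-30}$\\ \hline
K--He&$Y$&$32\pm21.5$&75&$2.6\times10^{-30}$&$3.7\times10^{-30}$\\ \hline
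Hg--Cs&$Z$&$2320\pm2050$&6420&$2.2\times10^{-29}$&$3.2\times10^{-29}$\\ \hline
\end{tabular}
\caption{Measured field differences with one-sigma errors, their two-sigma limits, and the resulting limits on the components of $\bk$ in the SCF.}\label{tab_lim}
\end{table}

\subsection{Polar component}

The component $k_Z$ produces no sidereal modulation and can only be isolated by turning the apparatus. Clayburn {\it et al.}~\cite{HgCs} did this with a $^{199}$Hg--$^{133}$Cs comagnetometer in a search for long-range spin-spin forces. They pointed a horizontal field alternately North and South at the latitude $\theta_L=42.38^\circ$. After subtracting the effect of Earth's rotation, they found the North-South difference
\begin{equation}
\Delta f=(-26\pm46)\,{\rm nHz}\,,
\end{equation}
expressed as a mercury frequency and with a two-sigma error.

The northward direction has the projection $\cos\theta_L$ on the $Z$-axis. Thus $|\Delta f|=2(\gamma_{\rm Hg}/2\pi)\,|\Delta B_Z|\cos\theta_L$, with $\gamma_{\rm Hg}/2\pi=7.590$~Hz/$\mu$T. The limit $|\Delta f|<72$~nHz becomes $|\Delta B_Z|<6.42$~fT, and with $\Phi_{\rm Hg}=9.0$~MV we obtain
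\begin{equation}\label{eq_Z}
|k_Z|\lesssim3.2\times10^{-29}\GeV\,.
\end{equation}
Even if they did not average out, equatorial components allowed by Eq.~\eqref{eq_XY} would change this by less than 2\%. The limits~\eqref{eq_XY} and~\eqref{eq_Z} therefore hold simultaneously.

\subsection{Effect of the matter-sector coefficients}\label{sec_matter}

One may worry that the signal is cancelled by a neutron coefficient, especially since $k$ itself generates $\tilde{\bf b}^w$ through a logarithmically divergent loop~\cite{KLP}. The equatorial data exclude this, because the two couplings scale differently from helium to xenon. With the nucleon coefficients restored,
\begin{equation}
\bB_a=-\frac43\,\Phi_a\bk+\frac{P^n_a\,\tilde{\bf b}^n+P^p_a\,\tilde{\bf b}^p}{\mu_a}\,,
\end{equation}
where $P_a^w$ are the nucleon spin fractions. We use $P^n_{\rm He}=0.87$, $P^p_{\rm He}=-0.054$ and $\mu_{\rm He}=-2.128\,\mu_N$~\cite{KHe,Stone}. For xenon we take $P^n_{\rm Xe}=0.75$~\cite{HeXe} and $0\le P^p_{\rm Xe}\le0.25$~\cite{FLP,Kimball}. The electron coefficient is separately limited to the equivalent of about 2~aT~\cite{Heckel,KHe}, so the K--He experiment measures $\bB_{\rm He}$ directly.

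Let $\tilde{\bf b}^n$ be arbitrary and $\tilde{\bf b}^p=x\,\tilde{\bf b}^n$. The matter coefficients drop out of the combination
\begin{equation}\label{eq_comb}
(\bB_{\rm Xe}-\bB_{\rm He})-(\kappa-1)\bB_{\rm He}=-\frac43\,(\Phi_{\rm Xe}-\kappa\Phi_{\rm He})\,\bk\,,\qquad
\kappa=\frac{\mu_{\rm He}}{\mu_{\rm Xe}}\,\frac{P^n_{\rm Xe}+xP^p_{\rm Xe}}{P^n_{\rm He}+xP^p_{\rm He}}\,.
\end{equation}
For $x=0$ we have $\kappa=2.36$. We add the central values of Table~\ref{tab_lim} with the least favorable relative sign, and their errors in quadrature. The left-hand side is then below 76~aT along $X$ and 118~aT along $Y$. The difference $\Phi_{\rm Xe}-\kappa\Phi_{\rm He}$ is 11.0~MV (nominal) or 2.2~MV (conservative), so that
\begin{equation}\label{eq_joint}
|k_X|,|k_Y|\lesssim5\times10^{-31}\GeV\ \ ({\rm nominal})\,,\qquad2.4\times10^{-30}\GeV\ \ ({\rm conservative})\,,
\end{equation}
for any value of $\tilde{\bf b}^n$.

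The logarithmic part of the photon loop weights each quark spin by its squared charge, which corresponds to $x\approx-3$. Over the whole range $-5\le x\le0$ we have $-1.2\le\kappa\le2.36$. The limit is a convex function of $\kappa$ divided by a positive concave one, so it is largest at an endpoint. At $\kappa=-1.2$ the field limit is 178~aT, which gives $5\times10^{-31}$~GeV (nominal) and $1.1\times10^{-30}$~GeV (conservative). Equation~\eqref{eq_joint} thus holds throughout this range.

An independently tuned $\tilde{\bf b}^p$ could still hide a signal. The limit on $k_Z$ rests on a single experiment and keeps the usual assumption that no cancellation occurs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projected sensitivities}\label{sec_sensis}

The polar component has the most room for improvement. Zhang {\it et al.}~\cite{Zhang} reversed a $^{129}$Xe--$^{131}$Xe comagnetometer along Earth's axis and measured the rotation rate with an error $\delta\Omega/2\pi=2.6$~nHz. The same accuracy with $^3$He and $^{129}$Xe would correspond to
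\begin{equation}
\delta B=\delta\Omega\,\big(|\gamma_{\rm Xe}|^{-1}-|\gamma_{\rm He}|^{-1}\big)\approx140\,{\rm aT}\,.
\end{equation}
With nominal input, this would probe $|k_Z|\approx10^{-30}$~GeV at the two-sigma level. Independently of new data, a many-body calculation of $\Phi_{\rm Xe}$ that confirmed the nominal value would tighten Eq.~\eqref{eq_XY} by a factor of about three.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec_conc}

In the CFJ electrodynamics, a nucleus precesses in a magnetic field generated by its own charge. This field is linear in the background and about ten times larger in xenon and mercury than in helium. Existing comagnetometer data give $|k_X|,|k_Y|\lesssim4\times10^{-31}$~GeV and $|k_Z|\lesssim3\times10^{-29}$~GeV. These improve on the geomagnetic limits~\cite{geo} by factors of about $2\times10^6$ and $10^4$, and on the spacecraft limit~\cite{MMS} by about $2\times10^4$ and 300.

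The limits depend on nuclear structure through the potentials $\Phi_a$ and scale inversely with their differences. Equations~\eqref{eq_nom} and~\eqref{eq_min} are inequalities within the stated models, and the corrections beyond those models have only been estimated. The limits also remain much weaker than the cosmological ones. What they add is a constraint on the value of the background at Earth today.

They are also independent of geophysical modelling. The geomagnetic signal was calculated in vacuum, where $k_Z=4\times10^{-25}$~GeV induces a potential difference $k_Z\mu_\oplus/4\pi R_\oplus\approx0.7$~GV between pole and equator. By Eq.~\eqref{eq_curl}, this potential is the source of the quadratic magnetic field, so the response of the conducting ground and ionosphere to it deserves study. The nuclear potential is present already in Maxwell's theory and raises no such question.

\appendix
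%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Components of the CFJ background in the SCF}\label{app_SCF}

The $Z$-axis of the SCF is parallel to Earth's rotation axis in the year 2000~\cite{KM}. To first order in the velocity ${\bm\beta}$ of the laboratory, the spatial part of the background there is a rotation of $\bk-{\bm\beta}k_T$. For a space-like or light-like background $|k_T|\le|\bk|$, so the boost term is at most $10^{-4}|\bk|$ and can be dropped. Our limits then also imply $|k_T|\lesssim3\times10^{-29}$~GeV.

For a laboratory axis $\hat{\bf n}$ at an angle $\chi$ to Earth's axis,
\begin{equation}
\bk\cdot\hat{\bf n}=k_Z\cos\chi+(k_X\cos\psi+k_Y\sin\psi)\sin\chi\,,
\end{equation}
where the right ascension $\psi$ of $\hat{\bf n}$ advances at the rate $\omega_\oplus$. The vectors $\tilde{\bf b}^w$ transform in the same way, so the published SCF amplitudes apply to $\bk$ without refitting. Earth's axis had precessed by about $1.2\times10^{-3}$~rad when the data of Ref.~\cite{HeXe} were taken. By Eq.~\eqref{eq_Z}, this mixes less than $4\times10^{-32}$~GeV into $k_X$ and leaves Eq.~\eqref{eq_XY} unchanged.

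%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The level shift of a spin-1/2 nucleus}\label{app_shift}

The nucleus couples to transverse photons through $-\int\bJ\cdot\bA\,d^3x$. The first term of Eq.~\eqref{eq_dH} has the same form, $-\int\bJ'\cdot\bA\,d^3x$, with $\bJ'=-2\nabla\times(\phi\bk)$. In momentum space this is the transverse operator
\begin{equation}
\bJ'(\bq)=-2i\,\frac{\bq\times\bk}{q^2}\,\rho(\bq)\,.
\end{equation}
The shift of order $e^2k$ is the cross term of the two couplings in second-order perturbation theory:
\begin{equation}\label{eq_pt}
\delta E=-\int\frac{d^3q}{(2\pi)^3}\sum_n\frac{{\rm Re}\big[\langle n|\bJ'(\bq)|0\rangle^*\cdot\langle n|\bJ(\bq)|0\rangle\big]}{q\,(q+\Delta_n)}\,.
\end{equation}
Here $|0\rangle$ is any polarized ground state, $\Delta_n$ is the excitation energy of the intermediate nuclear state, and recoil is neglected.

Within the ground doublet $\Delta_n=0$, and rotational and parity invariance give $\rho(\bq)=ZeF_C(q)$ and $\bJ(\bq)=i\,\bq\times{\bm\mu}\,F_M(q)$. This part of the sum is
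\begin{equation}
\delta E=2Ze\int\frac{d^3q}{(2\pi)^3}\,F_CF_M\,\frac{(\bq\times\bk)\cdot(\bq\times\langle{\bm\mu}\rangle)}{q^4}
=\frac43\,\bk\cdot\langle{\bm\mu}\rangle\,\frac{Ze}{2\pi^2}\int_0^\infty F_CF_M\,dq\,.
\end{equation}
With $\Delta_n=0$, Eq.~\eqref{eq_pt} is the classical magnetostatic energy of the ground-state densities. It therefore also equals Eq.~\eqref{eq_U}, which proves Eq.~\eqref{eq_Phi}.

Now suppose that the ground state is the product of a spin-zero proton state and an arbitrary neutron state. The operator $\bJ'$ changes only the former, and the neutron current only the latter. No excited state is reached by both, so their cross term is purely elastic. The cross term with the proton current is $\bk$ times the expectation value of a vector in a spin-zero state, and vanishes. Excited states thus contribute only through proton-neutron correlations, which gave the corrections estimated in Sec.~\ref{sec_nuc}. For $^3$He we include these correlations by neglecting $\Delta_n$ against $q$. The sum in Eq.~\eqref{eq_pt} then closes and gives the expectation value of the pair energy~\eqref{eq_point}.

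Two contributions remain: the self-energy of each nucleon in Eq.~\eqref{eq_pt}, and the second term of Eq.~\eqref{eq_dH}. At order $e^2$ the latter is bilinear in $\bJ$ and has no coherent factor $Z$. For free nucleons both are contained in the physical $\tilde{\bf b}^w$. Binding affects photon momenta below the Fermi momentum $p_F$, and we estimate the change as $\mu_n^2p_F^2|\bk|/4\pi^2\approx2\times10^{-4}|\bk|$, where $\mu_n$ is the neutron moment. This is small compared with $\frac43\Phi|\mu||\bk|\approx8\times10^{-3}|\bk|$ in xenon.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Single-particle weights}\label{app_sp}

A neutron has the magnetization ${\bf M}=\mu_n\psi^\dagger{\bm\sigma}\psi$ and the energy $U=-\int{\bf M}\cdot\bB_{\rm CFJ}\,d^3x$. Let $n(r)$ be its normalized density and $\hat{\bf s}$ the direction of the nuclear spin.

For an $s_{1/2}$ orbit, ${\bf M}=\mu_n\,n\,\hat{\bf s}$. The angular average of Eq.~\eqref{eq_AB} is $-\frac43\phi\bk$, so $\Phi_{\rm sp}=\langle\phi\rangle$.

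A $p_{1/2}$ spinor is obtained from an $s_{1/2}$ spinor by applying ${\bm\sigma}\cdot\rh$. Hence ${\bf M}=\mu_n\,n\,[2(\hat{\bf s}\cdot\rh)\rh-\hat{\bf s}]$ and $\mu_{\rm sp}=-\mu_n/3$. The angular averages of ${\bf M}\cdot\bk$ and $({\bf M}\cdot\rh)(\bk\cdot\rh)$ are $\mu_{\rm sp}\,n\,\hat{\bf s}\cdot\bk$ and $-\mu_{\rm sp}\,n\,\hat{\bf s}\cdot\bk$. Therefore
\begin{equation}
U=2\mu_{\rm sp}\,\hat{\bf s}\cdot\bk\,\Big\langle\phi-\frac{\bar\phi}3+\phi-\bar\phi\Big\rangle
=\frac43\,\mu_{\rm sp}\,\hat{\bf s}\cdot\bk\,\big\langle3\phi-2\bar\phi\big\rangle\,,
\end{equation}
and $\Phi_{\rm sp}=\langle3\phi-2\bar\phi\rangle$. For the uniform sphere,
\begin{equation}
\frac\phi{\phi_R}=\begin{cases}\frac32-\frac12s\,,&s\le1\,,\\ s^{-1/2}\,,&s\ge1\,,\end{cases}\qquad
\frac{\bar\phi}{\phi_R}=\begin{cases}\frac32-\frac3{10}s\,,&s\le1\,,\\ \frac32s^{-1/2}-\frac3{10}s^{-3/2}\,,&s\ge1\,,\end{cases}
\end{equation}
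from which Eq.~\eqref{eq_w} follows.

\begin{thebibliography}{99}
\bibitem{KS} V.~A. Kosteleck\'y and S. Samuel, Phys. Rev. D {\bf 39}, 683 (1989).
\bibitem{CK} D. Colladay and V.~A. Kosteleck\'y, Phys. Rev. D {\bf 55}, 6760 (1997); {\bf 58}, 116002 (1998).
\bibitem{tables} V.~A. Kosteleck\'y and N. Russell, Rev. Mod. Phys. {\bf 83}, 11 (2011); updated at arXiv:0801.0287.
\bibitem{CFJ} S.~M. Carroll, G.~B. Field and R. Jackiw, Phys. Rev. D {\bf 41}, 1231 (1990).
\bibitem{AK} C. Adam and F.~R. Klinkhamer, Nucl. Phys. B {\bf 607}, 247 (2001).
\bibitem{CMB} L. Caloni {\it et al.}, JCAP {\bf 03}, 018 (2023); M. Lembo {\it et al.}, arXiv:2611.23082.
\bibitem{GM} Y.~M.~P. Gomes and P.~C. Malta, Phys. Rev. D {\bf 94}, 025031 (2016), arXiv:1604.01102.
\bibitem{Mewes} M. Mewes, Phys. Rev. D {\bf 78}, 096008 (2008).
\bibitem{MMS} A.~D.~A.~M. Spallicci {\it et al.}, Eur. Phys. J. Plus {\bf 139}, 551 (2024).
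\bibitem{LC} P.~C. Malta {\it et al.}, arXiv:1911.01990.
\bibitem{geo} G.~F. de Carvalho, M. Fillion, P.~C. Malta and C.~A.~D. Zarro, arXiv:2602.14217.
\bibitem{Casana} R. Casana, M.~M. Ferreira Jr. and C.~E.~H. Santos, Phys. Rev. D {\bf 78}, 025030 (2008).
\bibitem{Borges} L.~H.~C. Borges and A.~F. Ferrari, Mod. Phys. Lett. A {\bf 37}, 2250021 (2022).
\bibitem{BK} Q.~G. Bailey and V.~A. Kosteleck\'y, Phys. Rev. D {\bf 70}, 076006 (2004).
\bibitem{FR} V.~V. Flambaum and M.~V. Romalis, Phys. Rev. Lett. {\bf 118}, 142501 (2017).
\bibitem{FLP} V. Flambaum, S. Lambert and M. Pospelov, Phys. Rev. D {\bf 80}, 105021 (2009), arXiv:0902.3217.
\bibitem{radii} I. Angeli and K.~P. Marinova, At. Data Nucl. Data Tables {\bf 99}, 69 (2013).
\bibitem{BM} J. Blomqvist and A. Molinari, Nucl. Phys. A {\bf 106}, 545 (1968).
\bibitem{Stone} N.~J. Stone, At. Data Nucl. Data Tables {\bf 90}, 75 (2005).
\bibitem{Persson} J.~R. Persson, arXiv:2310.16398.
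\bibitem{Vandeleur} J. Vandeleur {\it et al.}, arXiv:2411.09912.
\bibitem{Friar} J.~L. Friar, B.~F. Gibson and G.~L. Payne, Phys. Rev. C {\bf 35}, 1502 (1987).
\bibitem{Zhang} S.-B. Zhang {\it et al.}, Phys. Rev. Lett. {\bf 130}, 201401 (2023).
\bibitem{KL} V.~A. Kosteleck\'y and C.~D. Lane, Phys. Rev. D {\bf 60}, 116010 (1999).
\bibitem{HeXe} F. Allmendinger {\it et al.}, Phys. Rev. Lett. {\bf 112}, 110801 (2014), arXiv:1312.3225.
\bibitem{comment} M.~V. Romalis, D. Sheng, B. Saam and T.~G. Walker, Phys. Rev. Lett. {\bf 113}, 188901 (2014); F. Allmendinger {\it et al.}, {\it ibid.}, 188902.
\bibitem{KHe} J.~M. Brown, S.~J. Smullin, T.~W. Kornack and M.~V. Romalis, Phys. Rev. Lett. {\bf 105}, 151604 (2010), arXiv:1006.5425.
\bibitem{HgCs} N.~B. Clayburn {\it et al.}, arXiv:2607.00200.
\bibitem{KLP} V.~A. Kosteleck\'y, C.~D. Lane and A.~G.~M. Pickering, Phys. Rev. D {\bf 65}, 056006 (2002).
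\bibitem{Kimball} D.~F. Jackson Kimball, New J. Phys. {\bf 17}, 073008 (2015).
\bibitem{Heckel} B.~R. Heckel {\it et al.}, Phys. Rev. D {\bf 78}, 092006 (2008).
\bibitem{KM} V.~A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 66}, 056005 (2002).
\end{thebibliography}

\end{document}
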